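\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title[A short proof of the Calabi estimate]{A short proof of the Calabi estimate for curves of Hermitian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the $C^1$ estimate of Gallo and Vezzoni for curves of Hermitian metrics. It uses one Bochner formula and a linear test function with no constants to adjust. An independent argument shows that two of the four assumptions, including the bound on the torsion, can be removed.
\end{abstract}

\maketitle

\section{Introduction}
Let $(M,\hat g)$ be a compact Hermitian manifold of complex dimension $n$, and let $g=g(t)$, $t\in[0,\tau)$, $\tau\leq\infty$, be a smooth curve of Hermitian metrics with
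\begin{equation}\label{ass1}
K^{-1}\hat g\leq g\leq K\hat g\,.
\end{equation}
A {\em Calabi estimate} improves \eqref{ass1} to a bound on the first derivatives of $g$. Such estimates go back to Calabi \cite{Calabi} and Yau \cite{Yau}. They are known, sometimes under further conditions on the torsion, for the K\"ahler-Ricci flow \cite{Cao,PSS}, the Chern-Ricci flow \cite{SW}, the pluriclosed flow \cite{JS,Streets} and the type IIB flow \cite{FPPZ}.

\medskip
Gallo and Vezzoni found a criterion which does not refer to a particular flow. Write $\nabla$, $T$ and $\widetilde{\rm Ric}$ for the Chern connection, the torsion and the second Chern-Ricci tensor of $g$, write $\hat\nabla$ for the Chern connection of $\hat g$, and put
$$
\Psi:=\nabla-\hat\nabla\,,\qquad S:=|\Psi|^2=|\hat\nabla g|^2\,,\qquad E:=\dot g+\widetilde{\rm Ric}\,.
$$
Norms of tensors are always taken with respect to $g$.

\begin{theorem}[{\cite[Theorem 1.1]{GV}}]\label{main1}
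Suppose that, for some constant $K$, we have \eqref{ass1} and
\begin{align}
&|E|\leq K(1+S^{1/2})\,,\label{ass2}\\
&|\nabla E|\leq K(|\nabla\Psi|+|\bar\nabla\Psi|+1+S)\,,\label{ass3}\\
&|T|\leq K\,.\label{ass4}
\end{align}
Then $S\leq C$ on $M\times[0,\tau)$, where $C$ depends only on $M$, $K$, $\hat g$ and $g(0)$.
\end{theorem}

The purpose of this note is to simplify the proof. The obstacle is a term of order $S^{3/2}$ in the evolution of $S$, which the classical test function $S+A\,{\rm tr}_{\hat g}g$ does not absorb for any uniform constant $A$. For this reason \cite{GV}, following Sherman and Weinkove \cite{SW}, works with
$$
\frac{S}{a-{\rm tr}_{\hat g}g}+A\,{\rm tr}_{\hat g}g\,.
$$
One could also use $\log S+\varepsilon\,{\rm tr}_{\hat g}g$, a variant of which appears in the work of Fei, Phong, Picard and Zhang \cite[Section 3.2]{FPPZ}. Both functions produce gradient terms. These are controlled by using the critical point equation, estimating the gradient of the trace and adjusting the constants.

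We avoid these three steps by letting the coefficient in the linear test function depend on the unknown quantity $\lambda=1+\max S^{1/2}$. With coefficient $\lambda^{3/2}$, the maximum principle gives $\lambda^2\leq C\lambda^{3/2}$ at once. We also avoid a separate computation for ${\rm tr}_{\hat g}g$. We replace it by the sum of the squared lengths of some fixed vector fields, so that one Bochner formula handles both terms of the test function.

The identities we use are not new. They come from the approach of Phong, Sesum and Sturm \cite{PSS} to Calabi's computation (see also \cite{FPPZ,GV,SW}), and we prove them in Section \ref{formulas}. Test functions depending on an unknown supremum are likewise a familiar device in a priori estimates; our contribution is their use here.

\medskip
The proof of Theorem \ref{main1} ends in Section \ref{proof}, and its only analytic tool is the maximum principle. In Section \ref{weaker} we give an independent proof which never differentiates the equation. It relies on a deeper tool, the weak Harnack inequality for linear scalar equations, and it gives more:

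\begin{theorem}\label{main2}
Theorem $\ref{main1}$ remains true without assumptions \eqref{ass3} and \eqref{ass4}.
\end{theorem}

For instance, along the second Chern-Ricci flow $\dot g=-\widetilde{\rm Ric}$ the Calabi estimate follows from \eqref{ass1} alone.

\section{Preliminaries}
We keep the conventions of \cite{GV}. In holomorphic coordinates
$$
\Gamma_{ij}^k=g^{\bar rk}\partial_ig_{j\bar r}\,,\quad
T_{ij}^k=\Gamma_{ij}^k-\Gamma_{ji}^k\,,\quad
R_{i\bar bj}^k=-\partial_{\bar b}\Gamma_{ij}^k\,,\quad
\tilde R_j^k=g^{\bar ba}R_{a\bar bj}^k\,.
$$
Indices are raised with $g$, and a hat marks the objects associated with $\hat g$. Differentiating $\Psi_{ij}^k=\Gamma_{ij}^k-\hat\Gamma_{ij}^k$ gives
\begin{equation}\label{dPsi}
\partial_t\Psi_{ij}^k=g^{\bar rk}\nabla_i\dot g_{j\bar r}\,,\qquad
\nabla_{\bar b}\Psi_{ij}^k=\hat R_{i\bar bj}^k-R_{i\bar bj}^k\,,
\end{equation}
and the second Bianchi identity reads
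\begin{equation}\label{bianchi}
\nabla_aR_{i\bar bj}^k=\nabla_iR_{a\bar bj}^k-T_{ai}^pR_{p\bar bj}^k
\end{equation}
(see e.g. \cite[Section 2]{SW}). For a tensor $\sigma$, the symbols $\nabla\sigma$ and $\bar\nabla\sigma$ denote the $(1,0)$ and $(0,1)$ parts of its covariant derivative, and $|D\sigma|^2:=|\nabla\sigma|^2+|\bar\nabla\sigma|^2$. On functions and on tensors we set
$$
\Delta:=g^{\bar ba}\nabla_a\nabla_{\bar b}\,,\qquad \Box:=\partial_t-\Delta\,.
$$

\section{Evolution Formulas}\label{formulas}
The two lemmas of this section hold for every smooth curve $g$.

\begin{lemma}\label{bochner}
If $\sigma$ is a smooth time-dependent tensor with $m$ indices, all unbarred, then
$$
\Box|\sigma|^2\leq-|D\sigma|^2+2|\Box\sigma||\sigma|+m|E||\sigma|^2\,.
$$
\end{lemma}
\begin{proof}
Regard a Hermitian form $B$ as an endomorphism by means of $g$. Let $B\cdot\sigma$ be its usual action on $\sigma$, with a plus sign for each upper index and a minus sign for each lower index. Since $g^{\bar ba}\nabla_{\bar b}\nabla_a\sigma=\Delta\sigma-\widetilde{\rm Ric}\cdot\sigma$, the Leibniz rule gives
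$$
\begin{aligned}
\partial_t|\sigma|^2&=2\,{\rm Re}\langle\partial_t\sigma,\sigma\rangle+\langle\dot g\cdot\sigma,\sigma\rangle\,,\\
\Delta|\sigma|^2&=2\,{\rm Re}\langle\Delta\sigma,\sigma\rangle-\langle\widetilde{\rm Ric}\cdot\sigma,\sigma\rangle+|D\sigma|^2\,.
\end{aligned}
$$
Subtract, and use $|E\cdot\sigma|\leq m|E||\sigma|$.
\end{proof}

\begin{lemma}\label{boxPsi}
The tensor $\Psi$ satisfies
$$
\Box\Psi_{ij}^k=\nabla_iE_j^k-g^{\bar ba}\big(T_{ai}^pR_{p\bar bj}^k+\nabla_a\hat R_{i\bar bj}^k\big)\,.
$$
\end{lemma}
\begin{proof}
By \eqref{dPsi}, $\Box\Psi_{ij}^k=g^{\bar rk}\nabla_i\dot g_{j\bar r}+g^{\bar ba}\nabla_a(R_{i\bar bj}^k-\hat R_{i\bar bj}^k)$. Now apply \eqref{bianchi}.
\end{proof}

\section{Basic Estimates}\label{estimates}
Fix $t_1\in(0,\tau)$ and define the number
$$
\lambda:=1+\max_{M\times[0,t_1]}S^{1/2}\,.
$$
From now on $C$ stands for various positive constants determined by $M$, $K$, $\hat g$ and $g(0)$. In particular, they are independent of $t_1$ and $\lambda$. We have to show that $\lambda\leq C$.

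Choose once and for all smooth $(1,0)$-vector fields $X_1,\dots,X_N$ which span $T^{1,0}M$ at every point, for example by cutting off the coordinate fields of a finite atlas. Let
$$
u:=\sum_{\nu=1}^N|X_\nu|^2\,.
$$
By \eqref{ass1} we have $0\leq u\leq C$.

\begin{prop}\label{two}
If \eqref{ass1}--\eqref{ass4} hold, then on $M\times[0,t_1]$
$$
\Box S\leq C\lambda^3\,,\qquad \Box u\leq C\lambda-C^{-1}S\,.
$$
\end{prop}
\begin{proof}
By \eqref{ass2}, $|E|\leq K\lambda$. Moreover, since $\nabla=\hat\nabla+\Psi$, the covariant derivative of a fixed tensor is $O(\lambda)$.

This remark applies to the curvature of $\hat g$, while \eqref{dPsi} bounds the curvature of $g$ by $|D\Psi|+C$. Hence Lemma \ref{boxPsi}, \eqref{ass3} and \eqref{ass4} give $|\Box\Psi|\leq C(|D\Psi|+\lambda^2)$. By Lemma \ref{bochner},
$$
\Box S\leq-|D\Psi|^2+C\lambda|D\Psi|+C\lambda^3\leq C\lambda^3\,.
$$

The remark also applies to $\bar\nabla X_\nu=\bar\partial X_\nu$, which does not depend on the metric. Hence $|\Box X_\nu|=|\Delta X_\nu|\leq C\lambda$. By Lemma \ref{bochner},
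$$
\Box|X_\nu|^2\leq-|\hat\nabla X_\nu+\Psi X_\nu|^2+C\lambda\leq-|\Psi X_\nu|^2+C\lambda\,,
$$
where $(\Psi X)_i^k=\Psi_{ij}^kX^j$. Since the $X_\nu$ span, \eqref{ass1} and the compactness of $M$ give $\sum_\nu|\Psi X_\nu|^2\geq C^{-1}S$. Summing over $\nu$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{proof}

\begin{proof}[Proof of Theorem $\ref{main1}$]
Let $(x_0,t_0)$ be a maximum point on $M\times[0,t_1]$ of
$$
G:=S+\lambda^{3/2}u\,.
$$
If $t_0>0$, then Proposition \ref{two} gives, at that point,
$$
0\leq\Box G\leq C\lambda^3-C^{-1}\lambda^{3/2}S\,,
$$
so that $S(x_0,t_0)\leq C\lambda^{3/2}$. If $t_0=0$ the same bound holds, because $C$ may depend on $g(0)$. Since $0\leq u\leq C$, we obtain
$$
(\lambda-1)^2=\max S\leq G(x_0,t_0)\leq C\lambda^{3/2}\,.
$$
Thus $\lambda\leq C$, and $t_1<\tau$ was arbitrary.
\end{proof}

\section{Calabi estimate under weaker assumptions}\label{weaker}
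In this section we assume only \eqref{ass1} and \eqref{ass2}, and we prove Theorem \ref{main2}. The main step is a H\"older estimate. The closest earlier arguments are the Evans-Krylov type estimates of Streets and Warren \cite{StW} and of Streets \cite{Streets}, who apply the weak Harnack inequality to a matrix subsolution; see also \cite{Caffarelli} for its use on elliptic systems. We apply it to Donaldson's distance function \cite{Donaldson}, once in each variable.

\medskip
Extend $g$ by $g(t)=g(0)$ for $t<0$. The extension is smooth in space and locally Lipschitz in time, and \eqref{ass2} holds for $t\neq0$ with $C$ in place of $K$. By compactness, each point of $M$ is the center of a coordinate ball $B_2\subset\mathbb C^n$ on which $\hat g$, $\hat g^{-1}$ and $\partial\hat g$ are bounded by $C$.

On such a ball we view $g$ and $E$ as matrices, so that $|E|\leq C(1+|\partial g|)$. We let $L:=\partial_t-g^{\bar lk}\partial_k\partial_{\bar l}$ act entry by entry. The definition of $\widetilde{\rm Ric}$ and the rule for differentiating an inverse give
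\begin{equation}\label{Lg}
\begin{aligned}
Lg&=E-g^{\bar lk}(\partial_kg)\,g^{-1}(\partial_lg)^*\,,\\
L(g^{-1})&=-g^{-1}\big(E+g^{\bar lk}(\partial_lg)^*g^{-1}(\partial_kg)\big)g^{-1}\,.
\end{aligned}
\end{equation}

Given $z_0\in B_1$, $t_0<\tau$ and $0<r\leq1$, put
$$
Q_r:=B_r(z_0)\times(t_0-r^2,t_0]\,,\qquad
\Theta_r:=B_r(z_0)\times(t_0-5r^2,t_0-4r^2)\,.
$$
We use the weak Harnack inequality of Krylov and Safonov \cite{KS}, in the form of \cite[Theorem 7.37]{Lieberman}. It states that, for $r\leq 1/4$, every nonnegative $v\in W^{2,1}_\infty(Q_{4r})$ with $Lv\geq0$ almost everywhere satisfies
$$
\Big(\frac1{|\Theta_r|}\int_{\Theta_r}v^\gamma\Big)^{1/\gamma}\leq C\inf_{Q_r}v\,,
$$
where $\gamma>0$ and $C$ depend only on $n$ and on the ellipticity constants of $L$. If $v\geq 0$ only satisfies $Lv\geq-C$, we apply this to $v+C(t-t_0+16r^2)$. For every measurable $\Sigma\subset\Theta_r$ with $|\Sigma|\geq C^{-1}|\Theta_r|$ we then obtain
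\begin{equation}\label{growth}
\inf_{Q_r}v\geq\delta\inf_\Sigma v-Cr^2\,,
\end{equation}
with a uniform $\delta\in(0,1)$.

\begin{lemma}\label{holder}
There is a uniform $\alpha\in(0,1)$ such that
$$
|g(z,t)-g(z',t)|\leq C|z-z'|^\alpha\qquad\mbox{for all }z,z'\in B_1\,,\ t<\tau\,.
$$
\end{lemma}
\begin{proof}
For space-time points $p$ and $q$ let
$$
d(p,q):={\rm tr}\big(g(q)^{-1}g(p)+g(p)^{-1}g(q)\big)-2n\,.
$$
This function is symmetric. It equals the squared Hilbert-Schmidt norm of $g(p)^{-1/2}(g(p)-g(q))g(q)^{-1/2}$, so it is comparable to $|g(p)-g(q)|^2$. For fixed $q$, \eqref{Lg} gives
$$
Ld(\cdot,q)\leq C|E|-C^{-1}|\partial g|^2\leq C\,.
$$

Let $\mu(r):=\sup_{Q_r\times Q_r}d$. Fix $r\leq1/4$ and suppose that $\mu:=\mu(4r)>0$. The set of matrices $g(\Theta_r)$ has diameter at most $C\mu^{1/2}$. It can therefore be covered by at most $C$ balls so small that $d(p,q)\leq\mu/2$ whenever $g(p)$ and $g(q)$ lie in the same ball. The preimage $\Sigma\subset\Theta_r$ of one of these balls satisfies
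$$
|\Sigma|\geq C^{-1}|\Theta_r|\,,\qquad \mu-d\geq\mu/2\quad\mbox{on }\Sigma\times\Sigma\,.
$$
Applying \eqref{growth} to $\mu-d(\cdot,q)$ for each $q\in\Sigma$, we get
$$
\mu-d\geq\delta\mu/2-Cr^2\quad\mbox{on }Q_r\times\Sigma\,.
$$
Applying it next to $\mu-d(p,\cdot)$ for each $p\in Q_r$, we get
$$
\mu-d\geq\delta^2\mu/2-Cr^2\quad\mbox{on }Q_r\times Q_r\,.
$$
Thus $\mu(r)\leq(1-\delta^2/2)\mu(4r)+Cr^2$, and this is also true when $\mu(4r)=0$. Since $\mu(1)\leq C$, iteration yields $\mu(r)\leq Cr^{2\alpha}$ for a uniform $\alpha\in(0,1)$. As $(z_0,t_0)$ was arbitrary, the lemma follows.
\end{proof}

It remains to freeze the coefficients, as in Schauder theory.

\begin{proof}[Proof of Theorem $\ref{main2}$]
Define $\lambda$ as in Section \ref{estimates}. Let $(x_0,t_0)$ be a maximum point of $S$ on $M\times[0,t_1]$, and use the coordinate ball centered at $x_0$. For $t\leq t_0$ we have $|\partial g|\leq C\lambda$, and hence $|Lg|\leq C\lambda^2$ by \eqref{Lg}.

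Let $w:=\chi g$, where $\chi$ is a fixed cutoff function supported in $B_1$ and equal to $1$ near $0$. Set $a^{\bar lk}(t):=g^{\bar lk}(0,t)$ and $F^k:=(g^{\bar lk}-a^{\bar lk})\partial_{\bar l}w$. On $\mathbb C^n\times(-\infty,t_0]$ we have
$$
(\partial_t-a^{\bar lk}\partial_k\partial_{\bar l})w=\partial_kF^k+f\,,\qquad
|F|\leq C\lambda^2|z|\,,\qquad |f|\leq C\lambda^2\,,
$$
where $f=Lw-(\partial_kg^{\bar lk})\partial_{\bar l}w$. The coefficients on the left depend only on time. The fundamental solution from time $t_0-s$ to time $t_0$ is therefore a centered Gaussian $\Phi_s$ whose covariance is comparable to $s$ times the identity. For $0<r\leq1$, Duhamel's formula reads
$$
w(t_0)=\Phi_{r^2}*w(t_0-r^2)+\int_0^{r^2}\big(\partial_k\Phi_s*F^k(t_0-s)+\Phi_s*f(t_0-s)\big)\,ds\,,
$$
where $*$ denotes convolution in space.

Differentiate this formula at $z=0$. By Lemma \ref{holder} and $\int\partial\Phi_{r^2}=0$, the first term contributes at most $Cr^{\alpha-1}$. Since
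$$
\int_{\mathbb C^n}\big(|z||\partial^2\Phi_s|+|\partial\Phi_s|\big)\leq Cs^{-1/2}\,,
$$
the second term contributes at most $C\lambda^2r$. As $\lambda\leq C(1+|\partial g(0,t_0)|)$, there is a uniform $C_0\geq1$ such that
$$
\lambda\leq C_0\big(r^{\alpha-1}+\lambda^2r\big)\,.
$$
The choice $r=(2C_0\lambda)^{-1}$ gives $\lambda\leq C\lambda^{1-\alpha}$, and so $\lambda\leq C$.
\end{proof}

\end{document}
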